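\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\calM}{{\mathcal M}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short tropical proof of Kontsevich's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35, 14T90, Secondary 14N10}
\keywords{Tropical geometry, enumerative geometry, cross-ratios}

\begin{document}

\begin{abstract}
  Gathmann and Markwig proved by tropical methods that the numbers of rational
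  plane tropical curves of degree $d$ through $3d-1$ points satisfy
  Kontsevich's formula. We give a short proof that needs only trees and linear
  algebra. It works directly with the curves through $3d-2$ points, without
  auxiliary lines, and it determines how these curves degenerate by one
  summation by parts.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $N_d$ the weighted number of rational plane tropical curves of degree
$d$ through $3d-1$ general points. By Mikhalkin's correspondence theorem
\cite{Mi05} it agrees with the analogous number of complex curves. It therefore
obeys Kontsevich's formula \cite{KM94}
\[ N_d=\sum_{\substack{d_1+d_2=d\\ d_1,d_2>0}}
   \left(d_1^2d_2^2\binom{3d-4}{3d_1-2}-d_1^3d_2\binom{3d-4}{3d_1-1}\right)
   N_{d_1}N_{d_2} \]
for $d>1$. Gathmann and Markwig proved this without leaving tropical geometry
(see \cite{GM08} theorem 5.6). They consider curves with $3d$ marked points, of
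which two lie on given lines and the others on given points, and they prescribe
the image of the curve in the moduli space $\calM_4$ of trees with four ends.
The resulting count does not depend on this image. When the image is far out in
$\calM_4$ the curves acquire a contracted edge, and cutting this edge gives the
recursion.

The independence statement has since been derived from the balancing condition
for the moduli spaces \cite{GKM09}, and the whole argument has been recast and
generalized using tropical intersection theory \cite{MR09,Ra16,Go20}. The
delicate step is the appearance of the contracted edge, since one has to know
which paths in a curve can be moved off to infinity. In \cite{GM08} proposition
5.1, and again in \cite{MR09,FM11}, this is settled by distinguishing the ways
in which such a path can turn in the plane and then studying a dual lattice
polygon.

The purpose of this paper is to give a simpler proof of the same theorem. We fix
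$3d-2$ points and look at the one-dimensional family of curves through them. A
quadratic identity shows that there are only two ways to go to infinity in this
family: one can stretch a contracted edge, or one can stretch the edge leading
to a \emph{fork}, i.e.\ to a vertex with two unmarked ends. We then write down a
function $\lambda$ whose weighted slopes along all these rays add up to zero.
This equation is already Kontsevich's formula. The forks contribute $N_d$, and
the contracted edges contribute the products $N_{d_1}N_{d_2}$.

\begin{example}
  Among the conics through $p_1,\dots,p_4$ there are three pairs of lines, each
  joined by a contracted edge. They give three rays of weight $1$. The slope of
  $\lambda$ is $1$ for the pair $p_1p_2\cup p_3p_4$ and $-1$ for the other two.
  The forks with ends pointing left and down have slope $1$ and total weight
  $N_2$, and all other forks have slope $0$. So the equation reads
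  $N_2+1-1-1=0$.
\end{example}

To our knowledge two ingredients are new. The first is the quadratic identity
\eqref{eq-energy}, which replaces both the case distinction and the dual
polygon. The second is to obtain the term $N_d$ from the forks. This removes the
two lines and their marked points, and with them their contributions to the
degeneration argument and to the multiplicities.

The other ideas are known. Comparing two limits of a cross-ratio is
Kontsevich's method; for its use on one-dimensional families see \cite{CH98} in
the complex and \cite{MR09,Ra16} in the tropical case. The deformation of
strings and the product formula at a contracted edge come from \cite{GM08}, and
our list of rays can be read off from the proof of proposition 5.1 there. Our
independence proof is the wall-crossing argument of \cite{GM08}, shortened by
the linear relation that makes the moduli spaces balanced \cite{GKM09,Mi07}. The
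function $\lambda$ is a sum of signed cross-ratios in the sense of
\cite{Mi07,Ty17}, and cross-ratios involving non-contracted ends occur also in
\cite{Go18,Eb25}. Moving one point far away is a standard device, see e.g.\
\cite{GM07,LP18}. We prove everything that we use.

The plan of the paper is the following. Section \ref{sec-curves} recalls the
definition of the numbers $N_d$. In section \ref{sec-cross} we introduce
$\lambda$ and prove the independence statement. Section \ref{sec-family}
describes the rays of the family of curves through $3d-2$ points, and in section
\ref{sec-formula} we compute their weights and obtain the formula.

\section{Plane tropical curves and their multiplicities}\label{sec-curves}

We use the same curves and multiplicities as \cite{GM08}.

\begin{definition}[Plane tropical curves]
  Set $u_1=(-1,0)$, $u_2=(0,-1)$ and $u_3=(1,1)$. An \emph{$n$-marked curve of
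  degree $d\ge1$} is a tuple $C=(\Gamma,x_1,\dots,x_n,h)$ as follows.
  \begin{enumerate}
  \item[(a)] $\Gamma$ is a finite metric tree whose vertices have valence at
    least $3$. It has $3d+n$ unbounded edges, called \emph{ends}. Among them are
    the distinct \emph{marked points} $x_1,\dots,x_n$.
  \item[(b)] $h:\Gamma\to\RR^2$ is continuous and affine on each edge. Its
    derivative along an oriented edge lies in $\ZZ^2$ and is called the
    \emph{direction} of the edge. At each vertex the outgoing directions sum to
    zero (the \emph{balancing condition}).
  \item[(c)] The marked points are \emph{contracted}, i.e.\ have direction $0$.
    Each of $u_1,u_2,u_3$ is the outward direction of $d$ of the other ends.
  \end{enumerate}
  We write $\calM_{d,n}$ for the set of these curves, up to isometries
  respecting $h$ and the $x_i$. The \emph{type} of $C$ is the underlying tree
  with its markings and directions. The \emph{evaluation map}
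  $\ev:\calM_{d,n}\to\RR^{2n}$ sends $C$ to $(h(x_1),\dots,h(x_n))$.
\end{definition}

\begin{remark}\label{rem-coord}
  Let $n\ge1$. For a bounded edge $E$ let $I_E$ be the set of ends \emph{behind}
  $E$, i.e.\ separated from $x_1$ by $E$. For a set $I$ of ends let $v(I)$ be
  the sum of their directions, and let $\varepsilon_i(I)$ be $1$ if $x_i\in I$
  and $0$ otherwise. By balancing, the direction of $E$ away from $x_1$ is
  $v(I_E)$. In particular there are only finitely many types.

  The curves of a given type are parametrized by $h(x_1)\in\RR^2$ and the
  lengths $l(E)>0$ of the bounded edges. These are at most $3d+n-1$ coordinates,
  with equality exactly for the $3$-valent types. In these coordinates $\ev$ is
  given by an integer matrix, since
  \begin{equation}\label{eq-ev}
    h(x_i)=h(x_1)+\sum_E l(E)\,\varepsilon_i(I_E)\,v(I_E).
  \end{equation}
  Using the image of another vertex in place of $h(x_1)$ is an integral change
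  of coordinates with integral inverse, and thus has determinant $\pm1$.
\end{remark}

\begin{definition}[Multiplicities and degrees]\label{def-deg}
  Let $f:\calM_{d,n}\to\RR^{3d+n-1}$ be linear on each type. The
  \emph{multiplicity} $\mult_f(C)$ of a $3$-valent curve $C$, or of its type, is
  the absolute value of the determinant of $f$ in the above coordinates. A point
  $Y$ is in \emph{general position} for $f$ if all curves in $f^{-1}(Y)$ are
  $3$-valent. In this case we set
  \[ \deg_f(Y)=\sum_{C\in f^{-1}(Y)}\mult_f(C), \]
  a sum with at most one non-zero term for each type. For $n=3d-1$ we define
  $N_d=\deg_{\ev}(Y)$. We will see in proposition \ref{prop-indep} that this
  number does not depend on $Y$.
\end{definition}

These are also the numbers of \cite{Mi05} (see \cite{GM08} proposition 3.8), but
we will not need this.

\begin{remark}\label{rem-generic}
  Call a point of $\RR^m$ \emph{generic} if its coordinates are linearly
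  independent over $\QQ$. An integer matrix with $m$ rows whose image contains a
  generic point has rank $m$, as otherwise a non-zero rational linear form would
  vanish on this image. Counting columns gives two consequences.
  \begin{enumerate}
  \item[(a)] If $f$ as in definition \ref{def-deg} is given by integer matrices
    and $Y$ is generic, then $Y$ is in general position and all curves in
    $f^{-1}(Y)$ have non-zero multiplicity.
  \item[(b)] If $C\in\calM_{d,n}$ and $\ev(C)$ is generic, then $2n\le3d+n-1$,
    i.e.\ $n\le3d-1$.
  \end{enumerate}
\end{remark}

\section{The cross-ratio map}\label{sec-cross}

Curves through $3d-2$ points need one more condition to be fixed. We use the
following one.

\begin{definition}\label{def-lambda}
  Let $d\ge2$. For a set $I$ of ends let $a(I)$ and $b(I)$ be the numbers of its
  elements of direction $u_1$ and $u_2$, respectively. For $C\in\calM_{d,3d-2}$
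  we set
  \begin{equation}\label{eq-lambda}
    \lambda(C)=\sum_E l(E)\,\lambda_E,\qquad\text{where}\quad
    \lambda_E=a(I_E)\,\bigl(b(I_E)-d\,\varepsilon_2(I_E)\bigr)
  \end{equation}
  and $E$ runs over the bounded edges. We put
  $\pi=\ev\times\lambda:\calM_{d,3d-2}\to\RR^{6d-3}$.
\end{definition}

\begin{remark}
  Let $y$ and $y'$ be ends of directions $u_1$ and $u_2$. Their signed
  cross-ratio with $x_1,x_2$ is the total length of the edges separating $y,y'$
  from $x_1,x_2$, minus that of the edges separating $y,x_2$ from $y',x_1$. The
  function $\lambda$ is the sum of these $d^2$ cross-ratios. So the two lines of
  the classical argument have become two of the lines at infinity.
\end{remark}

\begin{proposition}\label{prop-indep}
  Let $f$ be either $\ev:\calM_{d,3d-1}\to\RR^{6d-2}$ or $\pi$.
  \begin{enumerate}
  \item[(a)] A type of non-zero multiplicity has no non-trivial automorphism.
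  \item[(b)] The degree $\deg_f(Y)$ is the same for all $Y$ in general position.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By \eqref{eq-ev} and \eqref{eq-lambda} the column of a bounded edge $E$ in the
  matrix of $f$ has the form $c(I_E)$, where each entry of $c(I)$ is a product
  of two additive functions of the set $I$. Multiplying out, we find for
  disjoint sets $I_1,I_2,I_3$ that
  \begin{equation}\label{eq-rel}
    \sum_{i<j}c(I_i\cup I_j)=c(I_1)+c(I_2)+c(I_3)+c(I_1\cup I_2\cup I_3).
  \end{equation}
  The same formulas give $c(I)=0$ if $I$ consists of a single end, of two
  unmarked ends of equal direction, or of all ends except $x_1$.

  (a) An automorphism that moves a bounded edge yields two equal columns. Any
  other non-trivial automorphism exchanges two unmarked ends of equal direction
  at a common vertex, and the third edge at this vertex yields a zero column.

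  (b) We label the $d$ unmarked ends of each direction by $1,\dots,d$. By (a)
  this multiplies all degrees by $(d!)^3$, so it suffices to treat labeled
  curves. Each type $\alpha$ of non-zero multiplicity is mapped isomorphically
  onto an open cone $\sigma_\alpha$, and the degree at $Y$ is the sum of the
  multiplicities of the cones containing $Y$. The boundary of $\sigma_\alpha$
  comes from shrinking edges, so it contains no point in general position. We
  may therefore connect two such points by a path that crosses these boundaries
  only finitely often, each time transversally and in relative interiors of
  facets.

  A facet through a crossing point is the image of a type $\beta$ with one
  $4$-valent vertex. It suffices to show that for each such $\beta$ the changes
  cancel. Let $B$ be the matrix of $f$ on $\beta$, and let $I_1,I_2,I_3$ be the
  sets of ends in the three branches at this vertex that do not contain $x_1$.
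  Exactly three $3$-valent types shrink to $\beta$. Their matrices are
  $(B\,|\,c_k)$ for $k=1,2,3$, where the $c_k$ are the three terms on the left
  of \eqref{eq-rel}. Each term on the right is zero or a column of $B$, so
  \[ \det(B\,|\,c_1)+\det(B\,|\,c_2)+\det(B\,|\,c_3)=0. \]
  The linear form $\det(B\,|\,\cdot\,)$ is an equation for the hyperplane
  spanned by the facet. Hence the cones with positive determinant lie on one
  side of it and those with negative determinant on the other, and the total
  multiplicities on the two sides agree.
\end{proof}

\section{The curves through $3d-2$ points}\label{sec-family}

From now on let $d\ge2$ and $n=3d-2$, and fix a generic point
$\calP=(p_1,\dots,p_n)\in\RR^{2n}$. By a \emph{curve through $\calP$} we mean a
curve $C\in\calM_{d,n}$ with $\ev(C)=\calP$. Its evaluation matrix $A$ has rank
$2n$ by remark \ref{rem-generic}. It has $2n+1$ columns if $C$ is $3$-valent,
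and fewer otherwise.

\begin{definition}[Free edges and rays]\label{def-ray}
  A \emph{fork} is a $3$-valent vertex adjacent to two unmarked ends; its third
  edge is called its \emph{stem}. A bounded edge is \emph{free} if it is
  contracted or a stem.

  Let $C$ be a curve through $\calP$ with a free edge $E$. By \eqref{eq-ev} the
  column of $E$ in $A$ is zero. As $A$ has rank $2n$, it follows that $C$ is
  $3$-valent, that $E$ is its only free edge, and that deleting this column
  leaves an invertible matrix $A'$. So the curves of this type through $\calP$
  are precisely those obtained from $C$ by varying $l(E)\in\RR_{>0}$. We call
  this set of curves a \emph{ray} $R$, with \emph{weight} $\omega(R)=|\det A'|$
  and \emph{slope} $\lambda_R=\lambda_E$.
\end{definition}

The main step of the proof is to show that the rays are the only way to
infinity.

\begin{proposition}\label{prop-bounded}
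  The lengths of the bounded edges of all $3$-valent curves through $\calP$
  without a free edge have a common upper bound.
\end{proposition}

\begin{proof}
  We may fix the type. The curves in question then lie on an affine line
  parallel to the one-dimensional kernel of $A$. Since lengths are positive, it
  suffices to find a vector in this kernel that increases one length and
  decreases another.

  The $p_i$ are distinct, so the marked points are adjacent to $n$ distinct
  vertices. Removing the marked points and these vertices cuts $\Gamma$ into
  $n+1=3d-1$ pieces. One of them contains two of the $3d$ unmarked ends. Hence
  there is a \emph{string}, i.e.\ a path between two unmarked ends with no
  marked point attached to it. Choose a string with the least number of
  vertices, and let these be $V_1,\dots,V_k$ in order. We have $k\ge2$ as there
  is no fork. The third edge $F_i$ at $V_i$ is bounded, for otherwise there
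  would be a shorter string.

  Let $v_0,\dots,v_k$ be the directions of the successive edges of the string,
  and let $w_i$ be the direction of $F_i$ towards $V_i$. Then
  \[ w_i=v_i-v_{i-1}\qquad\text{and}\qquad -v_0,\,v_k\in\{u_1,u_2,u_3\}. \]
  None of these vectors is zero, since no bounded edge is contracted.

  Let us move each $h(V_i)$ by $t_iw_i$ and keep the images of all other
  vertices fixed. This changes $l(F_i)$ by $t_i$. It is compatible with changing
  the length of the edge $V_iV_{i+1}$ by $s_i$ if
  \[ s_iv_i+t_iw_i-t_{i+1}w_{i+1}=0\qquad\text{for }i=1,\dots,k-1. \]
  These are $2k-2$ linear equations in $2k-1$ unknowns, so they have a non-zero
  solution. It is a vector in the kernel of $A$, as no marked point moves.

  Now give $\RR^2$ the scalar product with $|(x,y)|^2=x^2-xy+y^2$. Then
  $u_1,u_2,u_3$ have norm $1$, and every non-zero integer vector has norm at
  least $1$. Take the scalar product of the $i$-th equation with $v_i$ and sum
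  over $i$. The result is
  \begin{equation}\label{eq-energy}
    \sum_{i=1}^{k-1}s_i\,|v_i|^2+\sum_{i=2}^{k-1}t_i\,|w_i|^2
    +t_1\,\langle w_1,v_1\rangle+t_k\,\langle w_k,-v_{k-1}\rangle=0.
  \end{equation}
  All coefficients in this equation are positive, because
  $|v_1-w_1|=|v_{k-1}+w_k|=1$ gives
  \[ 2\langle w_1,v_1\rangle=|w_1|^2+|v_1|^2-1>0,\qquad
     2\langle w_k,-v_{k-1}\rangle=|w_k|^2+|v_{k-1}|^2-1>0. \]
  So both signs occur among the numbers $s_i$ and $t_i$, as required.
\end{proof}

\begin{proposition}\label{prop-sum}
  We have $\sum_R\lambda_R\,\omega(R)=0$, where the sum runs over all rays.
\end{proposition}

\begin{proof}
  Choose a large $z>0$ such that $(\calP,\pm z)$ are generic. The curves in
  $\pi^{-1}(\calP,\pm z)$ are then $3$-valent. By proposition \ref{prop-bounded}
  the function $\lambda$ is bounded on the $3$-valent curves through $\calP$
  outside the finitely many rays. On a ray $R$ it equals $\lambda_R\,l(E)$ plus
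  a constant. So $\pi^{-1}(\calP,z)$ consists of one curve from each ray of
  positive slope, and $\pi^{-1}(\calP,-z)$ of one curve from each ray of
  negative slope. Expanding the determinant along the column of $E$ shows that
  such a curve has multiplicity $|\lambda_R|\,\omega(R)$. The claim is thus the
  equation $\deg_\pi(\calP,z)=\deg_\pi(\calP,-z)$ of proposition
  \ref{prop-indep}.
\end{proof}

\section{Kontsevich's formula}\label{sec-formula}

It remains to add up the weights of the rays. We begin with the forks.

\begin{lemma}\label{lem-fork}
  The rays whose curves have a fork with ends of directions $u_1$ and $u_2$ have
  total weight $N_d$.
\end{lemma}

\begin{proof}
  Along a ray no vertex moves in $\RR^2$, except for a fork. So by proposition
  \ref{prop-bounded} there is a disc $K$ containing the images of all vertices,
  other than forks, of all $3$-valent curves through $\calP$. Choose a point
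  $q\in\RR^2$ far out in the direction $2u_1+u_2$, such that $(\calP,q)$ is
  generic and for every $y\in K$ we have
  \begin{equation}\label{eq-far}
    q-y=r_1u_1+r_2u_2\qquad\text{with }r_1>r_2>0.
  \end{equation}
  We compute $N_d$ at $(\calP,q)$. Giving a curve $\tilde C$ with
  $\ev(\tilde C)=(\calP,q)$ is the same as giving a $3$-valent curve $C$ through
  $\calP$ and an interior point of an edge that maps to $q$, where the last
  marked point is attached.

  An edge of $C$ not adjacent to a fork maps into one of the sets
  $K+\RR_{\ge0}\,u_i$, so it misses $q$ by \eqref{eq-far}. Hence $C$ has a fork,
  with ends of directions $u_i$ and $u_j$ say, and lies on a ray $R$. Let
  $y\in K$ be the image of the other vertex of the stem $E$; it depends only on
  $R$. The three edges at the fork map into
  $y+\RR_{\ge0}\,u_i+\RR_{\ge0}\,u_j$. By \eqref{eq-far} they can meet $q$ only
  if $\{i,j\}=\{1,2\}$, and then only on the end of direction $u_1$. The point
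  at distance $t$ from the fork on this end maps to
  \[ y+l(E)\,(u_1+u_2)+t\,u_1, \]
  which equals $q$ exactly for $l(E)=r_2$ and $t=r_1-r_2$.

  So there is exactly one curve $\tilde C$ for each ray $R$ as in the statement.
  Its coordinates are those of $C$ together with $t$. Its evaluation matrix is
  block triangular, with diagonal blocks $A'$ and $(u_1+u_2\,|\,u_1)$. Hence
  $\mult_{\ev}(\tilde C)=\omega(R)$.
\end{proof}

For the contracted edges we need B\'ezout's theorem (see \cite{RST05} theorem
4.2), which we recall together with its usual proof.

\begin{remark}\label{rem-bezout}
  Let $C_1$ and $C_2$ be curves of degrees $d_1$ and $d_2$. Suppose that
  whenever $h_1(P_1)=h_2(P_2)$, the points $P_1$ and $P_2$ are interior points
  of edges with linearly independent directions $v_1$ and $v_2$. Then
  \[ \sum_{h_1(P_1)=h_2(P_2)}|\det(v_1,v_2)|=d_1d_2. \]
  Indeed, translate $C_2$ along a general path. The sum can change only when a
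  vertex of one curve crosses an edge of the other, of direction $w$ say. The
  change is $\pm\sum_v\det(v,w)$, with $v$ running over the outgoing directions
  at the vertex, and this is zero by balancing. Once $C_2$ is far away in the
  direction $(-1,1)$, the only intersections are those of the $d_1$ ends of
  $C_1$ of direction $u_1$ with the $d_2$ ends of $C_2$ of direction $u_2$, and
  each such pair contributes $1$.
\end{remark}

\begin{lemma}\label{lem-contracted}
  For a ray with a contracted bounded edge $E$ let $J=\{i:x_i\in I_E\}$.
  \begin{enumerate}
  \item[(a)] There are $d_1,d_2>0$ with $d_1+d_2=d$ such that $I_E$ contains
    $d_1$ ends of each of the directions $u_1,u_2,u_3$, and $|J|=3d_1-1$.
  \item[(b)] For all $d_1,d_2>0$ with $d_1+d_2=d$ and each
    $J\subset\{2,\dots,n\}$ with $|J|=3d_1-1$, the rays with this set $J$ have
    total weight $d_1d_2N_{d_1}N_{d_2}$.
  \end{enumerate}
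\end{lemma}

\begin{proof}
  (a) Since $v(I_E)=0$, the three directions occur equally often in $I_E$, say
  $d_1$ times. If $d_1$ or $d_2=d-d_1$ were zero, then one side of $E$ would be
  contracted to a point and contain two marked points, although the $p_i$ are
  distinct. So removing $E$ and forgetting the two resulting $2$-valent vertices
  $P_1,P_2$ gives curves $C_1,C_2$ of degrees $d_1,d_2>0$, with $x_1$ on $C_2$.
  By remark \ref{rem-generic} (b) the curve $C_i$ has at most $3d_i-1$ marked
  points. These two bounds add up to $n$, so both are attained.

  (b) Conversely, let $C_1$ and $C_2$ be curves of degrees $d_1$ and $d_2$ whose
  marked points map to the $p_i$ with $i\in J$ and $i\notin J$, respectively.
  Let $P_1$ and $P_2$ be points on them with the same image. Joining these by a
  contracted edge $E$ gives a curve $C$ through $\calP$ with a free edge, and
  hence a ray $R$. As $C$ is then $3$-valent, $P_1$ and $P_2$ are interior
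  points of edges, of directions $v_1$ and $v_2$ say. By remark
  \ref{rem-generic} (a) and proposition \ref{prop-indep} (a) the $C_i$ have no
  non-trivial automorphisms. So the rays to be counted correspond bijectively to
  the tuples $(C_1,C_2,P_1,P_2)$.

  To find $\omega(R)$, let the $C_i$ vary in their types and the $P_i$ on their
  edges, and consider the linear map
  \[ (C_1,C_2,P_1,P_2)\longmapsto
     \bigl(\ev(C_1),\ \ev(C_2),\ h_1(P_1)-h_2(P_2)\bigr). \]
  We compute its determinant in two systems of coordinates. The first consists
  of the coordinates of $C_1$ and $C_2$ and the distance of each $P_i$ from a
  vertex of its edge. Here the matrix is block triangular, and the diagonal
  blocks are the two evaluation matrices and $(\pm v_1\,|\,{\pm v_2})$. The
  second consists of $h_2(x_1)$, the lengths of the bounded edges after
  subdividing at $P_1$ and $P_2$, and $h_1(P_1)-h_2(P_2)$. Here the matrix is
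  block triangular as well, and the diagonal blocks are the matrix $A'$ of $C$
  (up to the order of its rows) and the $2\times2$ identity. Each system is an
  integral linear function of the other, so
  \[ \omega(R)=\mult_{\ev}(C_1)\cdot\mult_{\ev}(C_2)\cdot|\det(v_1,v_2)|. \]
  In particular $\det(v_1,v_2)\ne0$, so remark \ref{rem-bezout} applies. Summing
  first over $(P_1,P_2)$ and then over $C_1$ and $C_2$ gives
  $d_1d_2N_{d_1}N_{d_2}$.
\end{proof}

\begin{theorem}[Kontsevich's formula]
  The numbers $N_d$ of definition \ref{def-deg} do not depend on the choice of
  points in general position, and for all $d>1$ we have
  \[ N_d=\sum_{\substack{d_1+d_2=d\\ d_1,d_2>0}}
     \left(d_1^2d_2^2\binom{3d-4}{3d_1-2}-d_1^3d_2\binom{3d-4}{3d_1-1}\right)
     N_{d_1}N_{d_2}. \]
\end{theorem}

\begin{proof}
  The first statement is contained in proposition \ref{prop-indep}. For the
  second we read off the slopes of the rays from \eqref{eq-lambda}.
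  \begin{enumerate}
  \item[(a)] A stem has slope $1$ if the ends of its fork have directions $u_1$
    and $u_2$, and slope $0$ otherwise.
  \item[(b)] A contracted edge with $2\notin J$ has slope $d_1^2$. For given
    $d_1$ there are $\binom{3d-4}{3d_1-1}$ such sets $J$.
  \item[(c)] A contracted edge with $2\in J$ has slope $d_1(d_1-d)=-d_1d_2$. For
    given $d_1$ there are $\binom{3d-4}{3d_1-2}$ such sets $J$.
  \end{enumerate}
  With the weights of lemmas \ref{lem-fork} and \ref{lem-contracted},
  proposition \ref{prop-sum} becomes
  \[ N_d+\sum_{\substack{d_1+d_2=d\\ d_1,d_2>0}}
     \left(d_1^2\binom{3d-4}{3d_1-1}-d_1d_2\binom{3d-4}{3d_1-2}\right)
     d_1d_2N_{d_1}N_{d_2}=0, \]
  which is the stated formula.
\end{proof}

\end{document}
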